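\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\rE}{\mathbb E}\newcommand{\rP}{\mathbb P}
\newcommand{\rR}{\mathbb R}\newcommand{\rZ}{\mathbb Z}
\newcommand{\rT}{\mathbb T}\newcommand{\rL}{\mathbb L}
\newcommand{\rF}{\mathbb F}\newcommand{\rH}{\mathbb H}
\newcommand{\cD}{{\cal D}}\newcommand{\cK}{{\cal K}}
\newcommand{\cR}{{\cal R}}\newcommand{\cA}{{\cal A}}
\newcommand{\cB}{{\cal B}}\newcommand{\cC}{{\cal C}}
\newcommand{\cL}{{\cal L}}\newcommand{\cV}{{\cal V}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\mes}{mes}
\DeclareMathOperator{\pen}{pen}
\DeclareMathOperator{\re}{Re}
\newcommand{\pr}{\par\noindent{\bf Proof.}~}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}

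\begin{document}
\title{Structural Adaptation via Oracle Inequalities\\ over All Convolution Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider estimation of a multivariate function in Gaussian white noise under
$\rL_p$--losses, $1\le p\le\infty$. We construct an estimator whose risk matches, up to a
constant factor and a nearly parametric remainder, that of the best kernel estimator among
\emph{all} convolution kernels with a given bound on the $\rL_1$--norm and with resolution
polynomial in the noise level. The collection is not parameterized and no entropy condition
is imposed. For $2<p<\infty$ the remainder is $\e(\ln\e^{-1})^{p/4}$, and this order is
optimal. For $p=\infty$ the key oracle inequality of Goldenshluger and Lepski extends to the
whole collection with the same logarithmic factor. The proof rests on a sharp uniform bound
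for white noise smoothed by convolution powers, obtained with tools from additive
combinatorics. As an application, an estimator whose definition involves no structural model
is optimally adaptive over sums of multi--index functions.
\end{abstract}

\noindent{\bf Short Title:} Oracle inequalities over all kernels

\noindent{\bf Keywords:} structural adaptation, oracle inequalities, upper functions,
convolution powers, large spectrum, Freiman's theorem

\noindent{\bf AMS Subject Classification:} 62G05, 62G20, 60G15, 11B30

\section{Introduction}
\subsection{Motivation}
This paper concerns adaptive recovery of a function $F$ of $d$ variables from the observation
\begin{equation}\label{model}
Y(dt)=F(t)\,dt+\e W(dt),\qquad t\in\cD,
\end{equation}
where $W$ is standard white noise and $0<\e\le 1/e$. The function is estimated on a set
$\cD_0\subset\cD$, and the risk of an estimator $\tilde F$ is
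\[
\cR_p[\tilde F;F]=\rE_F\|\tilde F-F\|_{p,\cD_0},\qquad 1\le p\le\infty,
\]
where $\|\cdot\|_{p,S}$ is the norm of $\rL_p(S)$. We treat two settings together. In the
first, $\cD_0$ is a cube and $\cD$ is a larger cube. In the second, the \emph{periodic case},
$\cD_0=\cD=\rT^d:=\rR^d/\rZ^d$. Throughout,
\[
\lambda:=\ln(1/\e).
\]

A kernel $K$ defines the estimator $\hat F_K=K*Y$. Its bias is $B_K=K*F-F$, and its standard
deviation at each point is $\e\sigma_K$, where $\sigma_K=\|K\|_2$. If $F$ is merely smooth and
$d$ is large, no kernel makes both quantities small.

\subsection{Structural adaptation}
The situation is better when $F$ has a structure, for instance when it is single--index,
additive, or a sum of ridge functions (Stone, 1985). A good kernel then exists, but its shape
depends on the structure. Goldenshluger and Lepski (2009), referred to below as GL, turned this
into a method. One postulates a structural model, designs a family of kernels
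$\{K_\theta,\theta\in\Theta\}$ that contains a good kernel for each instance of the model, and
selects $\theta$ from the data.

The resulting estimator is guaranteed to adapt to the structures that were foreseen when the
family was designed. We ask whether this design step can be omitted, by letting the family
consist of all kernels.

\subsection{$\rL_p$--norm oracle inequalities}
Given a collection $\cK$ of kernels, one looks for an estimator $\hat F_*$ such that
\begin{equation}\label{oracle}
\cR_p[\hat F_*;F]\le \cL\,\Big\{\inf_{K\in\cK}\cR_p[\hat F_K;F]+\varrho_\e\Big\}
\end{equation}
for all $F$, with $\cL$ independent of $\e$ and with a small remainder $\varrho_\e$.
Theorem~1 of GL bounds the risk by a multiple of
$\inf_K\{\|B_K\|_p+\varkappa_p\e\sigma_K\}$. The factor $\varkappa_p$ is a quantile of the
supremum of the normalized stochastic errors over the collection, so it reflects the size of
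$\cK$. Their key oracle inequality (Theorem~2) states that
\begin{equation}\label{GL}
\cR_\infty[\hat F_*;F]\le C\inf_{K\in\cK}\big\{\|B_K\|_\infty+\e\sqrt\lambda\,\sigma_K\big\}
\end{equation}
under conditions of three kinds:
\begin{itemize}
\item[(i)] the $\rL_1$--norms of the kernels are bounded by a constant $M$;
\item[(ii)] each kernel is H\"older continuous under translation, in $\rL_2$, with a constant
polynomial in $1/\e$;
\item[(iii)] the collection consists of polynomially many H\"older images of a compact subset
of $\rR^m$.
\end{itemize}
The constant $C$ grows with $m$. Condition (iii) is the one that ties the estimator to a
model. Without it $\varkappa_\infty$ can be as large as a power of $1/\e$; see
Section~\ref{sec:rule}.

\subsection{Objective of the paper}
We show that for convolution kernels condition (iii) is not needed, whatever the value of $p$.
Let $\cK$ be the collection of \emph{all} kernels satisfying (i) and (ii). In the periodic
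case the results are as follows.
\begin{itemize}
\item Inequality (\ref{GL}) holds for this collection (Theorem~\ref{th:key}).
\item For $2<p<\infty$, inequality (\ref{oracle}) holds with $\varrho_\e=\e\lambda^{p/4}$. For
any $\kappa\in(0,1)$ it holds with $\varrho_\e=\e\lambda^{1/2+\kappa}$ if $p\le2$, and with
$\varrho_\e=\e^{1-\kappa}$ if $p=\infty$ (Theorem~\ref{th:oracle}).
\item For finite $p$ no estimator has a remainder of smaller order than
$\e\lambda^{(p\vee2)/4}$. Our constants are polynomial in $M$, and the constant in (\ref{GL})
must grow at least linearly in $M$ (Proposition~\ref{prop:lower}).
\end{itemize}
The upper bounds also hold on a cube, with the performance of $\hat F_K$ measured on a
neighborhood of $\cD_0$. In Section~\ref{sec:adapt} we deduce optimal adaptation, for every
$p$, over classes that contain the additive multi--index model of GL.

These gains have a cost. The constant is much larger than the factor $3+2M$ in GL, commuting
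kernels that are not convolutions are not covered, and we do not know how to compute the
estimator efficiently.

\subsection{Connection to other works}
\paragraph*{\underline{Oracle approach.}}
The selection method of GL was developed further by Goldenshluger and Lepski (2011a, 2013) and
Lepski (2015); see Lepski (2022) for a survey. These papers reduce an oracle inequality to the
construction of an \emph{upper function}, a deterministic bound for all stochastic errors at
once. Upper functions for $\rL_p$--norms were obtained by Goldenshluger and Lepski (2011b) and
Lepski (2016), for families indexed by bandwidths or subject to entropy conditions. We use the
known form of the selection rule. The new elements are the family to which it is applied and
the upper function for that family. Under $\rL_2$--loss, large families can also be handled
when they have an order structure (Kneip, 1994; Dalelane, 2005). For structural adaptation in
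particular models see Lepski and Serdyukova (2011), Lepski and Rebelles (2020) and, for
quadratic--type losses, Baraud and Birg\'e (2014).

\paragraph*{\underline{Filters of unknown shape.}}
The closest question was studied by Juditsky and Nemirovski (2009), who mimic an arbitrary
unknown time--invariant filter by convex programming; see also Ostrovsky et al.\ (2016) and
Ostrovskii (2024). They consider pointwise and $\ell_2$--losses and do not bound the
$\rL_1$--norm of the filter. In our normalization, their price for mimicking a general filter
is a power of $\sigma_K$ times a logarithmic factor. In nonparametric problems $\sigma_K$ is a
power of $1/\e$. Our results show that for global losses the price is controlled by $\|K\|_1$,
which typically stays bounded. The idea of convolving a filter with itself to make it more
tractable comes from this literature.

\paragraph*{\underline{Additive combinatorics.}}
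Freiman--type structure theory was used by Green (2005) to shorten union bounds for random
Cayley graphs. For recent work in this direction see Alon and Pham (2025) and Dahia, Marciano
and Souza (2026). We apply the same principle to sets of large Fourier coefficients, and we
borrow several devices. Such sets have large additive energies (Shkredov, 2008). Pigeonholing
over iterated sums appears in the asymmetric Balog--Szemer\'edi--Gowers theorem (Tao and Vu,
2006, Section~2.6), and the passage from measures to sets follows Bourgain and Gamburd (2008).
The random sampling of a kernel is Maurey's method, used for related purposes by Rudelson and
Vershynin (2008) and Croot and Sisask (2010).

\medskip
Section~\ref{sec:general} contains the selection rule, the oracle inequalities and the lower
bounds. Section~\ref{sec:adapt} gives the application. The theorems are proved in
Section~\ref{sec:proofs}, and the remaining proofs are in the Appendix.

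\section{General selection rule}\label{sec:general}
\subsection{Preliminaries}
After rescaling we may regard $\cD$ as a subset of $\rT^d$. We extend $F$ by zero and extend
$W$ to a white noise on $\rT^d$. Norms without a specified domain, and convolutions of
functions, are taken on $\rT^d$. The Euclidean norm is $|\cdot|$, the cardinality of $A$ is
$\#A$, and $Q_w=[-w,w]^d$. We write $K^{*r}$ for the $r$--fold convolution of $K$ with itself,
and $K^{*0}=\delta_0$ is the Dirac mass.

Fix $M\ge1$, $w\in(0,1/2]$, $a>0$ and $\gamma\in(0,1]$. Let $\cK$ be the set of all real
$K\in\rL_2(\rT^d)$ with the following two properties.
\begin{itemize}
\item[{\bf (M)}] {\em $K$ vanishes outside $Q_w$, $\int K=1$, and $\|K\|_1\le M$.}
\item[{\bf (R)}] {\em $\|K(\cdot+u)-K\|_2\le\e^{-a}|u|^\gamma$ for all $u\in\rR^d$.}
\end{itemize}
We assume that $\cK$ is not empty, which is the case for small $\e$. Integrating the square of
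(R) over $u\in Q_{1/2}$ gives $2(\sigma_K^2-1)\le d\e^{-2a}$. Hence
\begin{equation}\label{sigma}
1\le\sigma_K\le\sqrt{2d}\,\e^{-a},\qquad K\in\cK .
\end{equation}

The construction involves an exponent $q\in(2,\infty]$ with $q\ge p$. For $p>2$ one should take
$q=p$. It also involves an integer $r=r(q)$, supplied by Theorem~\ref{th:basic} below. Let
$\cD_0\subset\rT^d$ be closed and of positive measure, and put $\cD_j=\cD_0+Q_{jw}$. We assume
that
\[
\cD\supset\cD_{2r},\qquad F\in\rL_2(\cD)\cap\rL_p(\cD),
\]
and we write $\cD'=\cD_{2r-1}$. If $\cD$ is a neighborhood of $\cD_0$, the inclusion holds for
small $w$. In the periodic case we take $w=1/2$, and $\cD_0=\cD'=\cD=\rT^d$.

Passing from a kernel to its convolution power increases the bias by at most a constant factor.
\begin{lemma}\label{lem:bias}
For $K\in\cK$ one has $\|K^{*r}*F-F\|_{p,\cD_r}\le rM^{r-1}\|B_K\|_{p,\cD'}$.
\end{lemma}
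\pr Write $K^{*r}*F-F=\sum_{j=0}^{r-1}K^{*j}*B_K$. The measure $K^{*j}$ is supported in
$Q_{jw}$ and has total variation at most $M^j$. Apply Minkowski's inequality.\epr

\subsection{Selection rule}\label{sec:rule}
\paragraph*{\underline{Idea of construction.}}
The stochastic errors of the estimators $\hat F_K$, $K\in\cK$, admit no useful uniform bound.
To see this, take the periodic case with $M\ge2$ and small $\e$. The collection contains $1+g$
for every real trigonometric polynomial $g(x_1)$ with zero mean, $\|g\|_2\le1$ and degree at
most $\e^{-a/2}$. These kernels have $\sigma_K\le\sqrt2$. Yet by aligning $g$ with the noise
one makes $K*W(0)$ of order $\e^{-a/4}$.

The kernel that does this has many small Fourier coefficients. Raising it to a convolution power
suppresses them, and by Lemma~\ref{lem:bias} little is lost in the bias. Only the large
coefficients then matter. The bound on $\|K\|_1$ forces their positions to have additive
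structure, and this leaves few possibilities for them.

\paragraph*{\underline{Selection rule.}}
For $K,H\in\cK$ define, on $\cD_0$,
\[
\hat G_K=K^{*r}*Y,\qquad \hat G_{K,H}=\hat G_{H,K}=K^{*r}*H^{*r}*Y .
\]
These statistics use the observation on $\cD$ only. With the constant $C_*$ of
Theorem~\ref{th:basic}, put
\begin{equation}\label{U}
U(K)=C_*M^r\big(\sigma_K+\sigma_K^{1-2/q}\sqrt\lambda\,\big),\qquad \pen(K)=2M^r\e\,U(K).
\end{equation}
Let $\cK_0=\{K_1,K_2,\dots\}$ be a countable $\rL_2$--dense subset of $\cK$, and let
\[
\hat B(K)=\sup_{H\in\cK_0}\big[\|\hat G_{K,H}-\hat G_H\|_{p,\cD_0}-\pen(H)\big]_+ .
\]
Let $\hat K$ be the first element of $\cK_0$ for which
\begin{equation}\label{rule}
\hat B(\hat K)+\pen(\hat K)\le\inf_{K\in\cK_0}\{\hat B(K)+\pen(K)\}+\e .
\end{equation}
This choice is measurable. Our estimator is $\hat F_*=\hat G_{\hat K}$.

\subsection{Basic result}
All our upper bounds follow from the fact that $U$ is an upper function.
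\begin{theorem}\label{th:basic}
Let $q\in(2,\infty]$. There exist an integer $r\ge3$, depending on $q$ only, and a constant
$C_*\ge1$, depending on $q,d,a,\gamma$ only, such that
\[
\zeta:=\sup_{K\in\cK_0}\big[\|K^{*r}*W\|_q-U(K)\big]_+
\qquad\text{satisfies}\qquad \rE\zeta\le C_*M^r .
\]
\end{theorem}
\begin{remark}
For $q=\infty$ the bound has order $\sigma_K\sqrt\lambda$. A single standard kernel whose
bandwidth is a power of $\e$ already has a stochastic error of this order.
\end{remark}
\begin{remark}
The theorem depends on the arithmetic of $\rZ^d$. On the group $(\rZ/2\rZ)^{2k}$, of
cardinality $n=4^k$, consider the uniform densities of subgroups of index $2^k$. They satisfy
$K^{*r}=K$, $\|K\|_1=1$ and $\|K\|_2=\sigma:=2^{k/2}$. There are at least $2^{k^2}$ of them, at
mutual $\rL_2$--distances at least $\sigma$. By Sudakov's inequality the expected supremum of
$K^{*r}*W(0)$ is at least $c\sigma\ln n$. So the analogous bound $C\sigma\sqrt{\ln n}$ fails
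for every $r$.
\end{remark}

\subsection{Key oracle inequality}
\begin{theorem}\label{th:key}
Let $1\le p\le q$ and $q\in(2,\infty]$. For every $F\in\rL_2(\cD)\cap\rL_p(\cD)$,
\begin{equation}\label{key}
\cR_p[\hat F_*;F]\le CM^{2r}\inf_{K\in\cK}
\Big\{\|B_K\|_{p,\cD'}+\e\sigma_K+\e\sqrt\lambda\,\sigma_K^{1-2/q}\Big\},
\end{equation}
where $C$ depends on $q,d,a,\gamma$ only.
\end{theorem}
For $p=q=\infty$ this is (\ref{GL}) with condition (iii) removed.

\paragraph*{\underline{$\rL_p$--norm oracle inequality.}}
Let $\cR'_p$ denote the risk with the loss measured on $\cD'$. In the periodic case
$\cR'_p=\cR_p$.
\begin{theorem}\label{th:oracle}
Let $F\in\rL_2(\cD)\cap\rL_p(\cD)$.
\begin{itemize}
\item[(i)] If $1\le p\le q$ and $2<q<\infty$, then
\[
\cR_p[\hat F_*;F]\le CM^{2r}\Big\{\inf_{K\in\cK}\cR'_p[\hat F_K;F]+\e\lambda^{q/4}\Big\}.
\]
\item[(ii)] If $p=q=\infty$, then for every $\kappa\in(0,1)$
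\[
\cR_\infty[\hat F_*;F]\le CM^{2r}\Big\{\inf_{K\in\cK}\cR'_\infty[\hat F_K;F]+M^2\e^{1-\kappa}\Big\}.
\]
\end{itemize}
The constant $C$ depends only on $q,d,a,\gamma,\mes(\cD_0)$ and, in (ii), on $\kappa$.
\end{theorem}
\begin{remark}\label{rem:three}
The value of $r$ given by the proof is effective but large. For $q<\infty$ one may take $r=3$
if $\sqrt\lambda$ is replaced by $\lambda$ in (\ref{U}) and (\ref{key}). Part (i) then holds
with the factor $CM^6$ and the remainder $\e\lambda^{q/2}$. This variant needs no additive
combinatorics; it is proved in the Appendix.
\end{remark}

\paragraph*{\underline{Optimality.}}
\begin{proposition}[Lower bounds]\label{prop:lower}
Consider the periodic case with $M\ge3$. There is $c=c(a)>0$ such that each of the following
holds for all sufficiently small $\e$ and every estimator $\tilde F$.
\begin{itemize}
\item[(i)] For $p\in[1,\infty]$ and every integer $1\le s\le\e^{-a/4}$ there are $F$ and
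$K\in\cK$ with $B_K=0$, $\sigma_K\le2\sqrt s$ and
$\cR_p[\tilde F;F]\ge c\,\e\sqrt\lambda\,s^{1/2-1/p}$.
\item[(ii)] For fixed $p<\infty$ and $\cL\ge1$ there is $c'=c'(a,p,\cL)>0$ such that
\[
\sup_F\Big\{\cR_p[\tilde F;F]-\cL\inf_{K\in\cK}\cR_p[\hat F_K;F]\Big\}\ge c'\e\lambda^{(p\vee2)/4}.
\]
\item[(iii)] There are $F$ and $K\in\cK$ with $B_K=0$ and
$\cR_\infty[\tilde F;F]\ge cM\e\sqrt\lambda\,\sigma_K$.
\end{itemize}
In all cases $F$ can be taken to be a trigonometric polynomial.
\end{proposition}
Thus for $p=q$ neither the last term of (\ref{key}) nor the remainder in
Theorem~\ref{th:oracle}(i) can be improved in order. Part (iii), which is in the spirit of the
lower bound discussed by Juditsky and Nemirovski (2009), shows that the restriction on
$\|K\|_1$ cannot be dropped.

\section{Adaptive estimation without a structural model}\label{sec:adapt}
\subsection{Problem formulation}
Let $\cD_0$ be a cube and let $\cD=\cD_{2r}\subset(-1/2,1/2)^d$. Fix integers $J,l\ge1$ and put
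$w_0=w/(2Jl)$. Write
\[
\Delta_u^lf(x)=\sum_{j=0}^l(-1)^{l-j}\binom lj f(x+ju).
\]
Norms of differences are taken over those $x$ for which all arguments lie in $\cD$. The next
definition refers to no directions or coordinates. It asks only that each component be nearly
invariant under a sufficiently large set of translations.
\begin{definition}\label{def:F}
Let $\beta,L>0$. The class $\rF_p(\beta,L)$ consists of the sums $F=F_1+\dots+F_J$ of functions
in $\rL_2(\cD)\cap\rL_p(\cD)$ such that
\begin{itemize}
\item[(i)] for every $i$ and $h\in(0,1]$ there is a measurable set $A_i\subset Q_{w_0}$ with
\[
\mes(A_i)\ge w_0^d\,h,\qquad \sup_{u\in A_i}\|\Delta_u^lF_i\|_p\le Lh^\beta;
\]
\item[(ii)] $\|\Delta^1_uF\|_p\le L|u|^{\beta/(2\beta+1)}$ for $|u|\le1$.
\end{itemize}
\end{definition}
The sets $A_i$ need not be convex or connected, and their shape may change with $h$.

Let $\rH_m(\alpha,L)$ be the H\"older ball of functions on $\rR^m$ whose derivatives of orders
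less than $\alpha$ are bounded by $L$, and whose corresponding Taylor remainder at increment $v$
is at most $L|v|^\alpha$.
\begin{lemma}\label{lem:index}
Let $F(x)=\sum_{i=1}^Jf_i(E_i^Tx)$, where $E_i$ is a $d\times m_i$ matrix with unit columns,
$1\le m_i\le d$, $f_i\in\rH_{m_i}(\beta m_i,L)$ and $\beta m_i\le l$. Then
$F\in\rF_p(\beta,CL)$ for every $p$, with $C=C(d,l,J)$.
\end{lemma}
The additive multi--index model of GL is the case in which the columns of all the $E_i$
together form a $d\times d$ matrix with determinant bounded away from zero. In
Lemma~\ref{lem:index} the index spaces may overlap or be arbitrarily close, and $J$ may
exceed~$d$.

\subsection{Kernel construction}
The following kernel is used only in the analysis. Given $F\in\rF_p(\beta,L)$ and $h\in(0,1]$,
take the sets $A_i$ of Definition~\ref{def:F} and put
\[
G_i=\sum_{j=1}^l(-1)^{j+1}\binom lj\frac{1_{-jA_i}}{\mes(jA_i)},\qquad
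G=\delta_0-(\delta_0-G_1)*\dots*(\delta_0-G_J),
\]
where $jA=\{ju:u\in A\}$. The second formula is the usual way of combining filters for a sum of
signals; compare the calculus of filters in Juditsky and Nemirovski (2009). Let $G_0$ be the
uniform density on $Q_{\e^3/2}$, and let $K_h=G*G_0$.
\begin{lemma}\label{lem:kernel}
Let $M=2^{lJ}$, $a=2(d+1)$ and $\gamma=1/2$. There are $C$ and $\e_0>0$, depending on $d,l,J,w$
only, such that for $\e\le\e_0$ one has $K_h\in\cK$ and
\[
\sigma_{K_h}\le Ch^{-1/2},\qquad \|B_{K_h}\|_{p,\cD'}\le CL\big(h^\beta+\e^{3\beta/(2\beta+1)}\big).
\]
\end{lemma}

\subsection{Optimally adaptive estimator}
Let $\hat F_*$ be the estimator of Section~\ref{sec:rule}, with $M,a,\gamma$ as in
Lemma~\ref{lem:kernel} and $q=p\vee3$. Put $\e_p=\e$ for $p<\infty$,
$\e_\infty=\e\sqrt\lambda$, and $\varphi_\e(\beta)=\e_p^{2\beta/(2\beta+1)}$.
\begin{theorem}\label{th:adapt}
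For every $p\in[1,\infty]$, $\beta>0$ and $L>0$,
\[
\limsup_{\e\to0}\ \varphi_\e^{-1}(\beta)\sup_{F\in\rF_p(\beta,L)}\cR_p[\hat F_*;F]\le CL^{1/(2\beta+1)},
\]
where $C$ depends on $p,d,l,J,w$ only.
\end{theorem}
For $\beta\le l$ the class contains, by Lemma~\ref{lem:index}, all functions $f(x_1)$ with
$f\in\rH_1(\beta,L/C)$. The minimax rate for these is $\varphi_\e(\beta)$ (Ibragimov and
Hasminskii, 1981; Stone, 1982). Hence $\hat F_*$ is optimally adaptive over $0<\beta\le l$ and
$L>0$. For $p=\infty$, $J=d$ and $l\ge d\beta_{\max}$ we recover the rate in Theorem~5 of GL for
all $\beta\le\beta_{\max}$, now uniformly over all index matrices.

\section{Proofs of Theorems \ref{th:basic}--\ref{th:adapt}}\label{sec:proofs}
For $k\in\rZ^d$ let $e_k(x)=\exp(2\pi\mathrm i\,k^Tx)$, $K^\wedge(k)=\int Ke_{-k}$ and
$\xi_k=\int e_{-k}\,dW$. The variables $\xi_k$ are orthonormal. For an integer $N\ge1$ put
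$\Omega=[-N,N]^d\cap\rZ^d$ and $n=\#\Omega\ge3$. For $\sigma\ge1$ and $\rho>0$ let
\[
\cB(\sigma)=\{K\text{ real}:\ \|K\|_1\le1,\ \|K\|_2\le\sigma\},\qquad
S_\rho(K)=\{k\in\Omega:\ |K^\wedge(k)|\ge\rho\}.
\]
For $K\in\cB(\sigma)$ we have $|K^\wedge|\le1$ and, by Parseval's identity,
$\#S_\rho(K)\le\sigma^2\rho^{-2}$.

For a complex vector $z=(z_k)_{k\in\Omega}$ let $Z[z]=\sum_{k\in\Omega}z_k\xi_ke_k$. By duality,
with $1/q+1/q'=1$ and complex--valued $g$,
\begin{equation}\label{dual}
\|Z[z]\|_q=\sup_{v\in\cV}\re\sum_{k\in\Omega}z_kv_k\xi_k,\qquad
\cV=\Big\{\Big(\int ge_k\Big)_{k\in\Omega}:\ \|g\|_{q'}\le1\Big\}.
\end{equation}
The Hausdorff--Young inequality gives $\|v\|_{\ell_q}\le1$ on $\cV$. By H\"older's inequality,
each Gaussian variable in (\ref{dual}) therefore has standard deviation at most
\begin{equation}\label{weak}
\|z\|_{\ell_\infty}^{2/q}\,\|z\|_{\ell_2}^{1-2/q}.
\end{equation}
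We use Gaussian concentration in the following form (Boucheron, Lugosi and Massart, 2013,
Chapter~5). Let $X,X_1,\dots,X_m$ be finite suprema of centered Gaussian processes with
variances at most $v^2$. Then, for $t\ge0$,
\begin{equation}\label{conc}
\rE[X-\rE X-vt]_+\le2ve^{-t^2/2},\qquad \rE\max_iX_i\le\max_i\rE X_i+v\sqrt{2\ln m}.
\end{equation}

Theorem~\ref{th:basic} rests on two lemmas, proved in the Appendix. The first cuts $S_\rho(K)$
into pieces whose sizes decrease much faster than their complexities increase.
\begin{lemma}\label{lem:cover}
Let $\tau\in(0,1]$. There are $b=b(\tau)>0$ and $C=C(\tau,d)$ with the following property. For
all $N\ge1$, $\sigma\ge1$ and $\rho\in(0,1/2]$ there are families $\cA_0,\cA_1,\dots$ of subsets
of $\Omega$ such that
\[
\#A\le20\,\sigma^2\rho^{-2}2^{-j}\quad(A\in\cA_j),\qquad \ln\#\cA_j\le C\rho^{-b}2^{\tau j}\ln n,
\]
and for every $K\in\cB(\sigma)$ the set $S_\rho(K)$ is covered by pairwise disjoint sets
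$A_j\in\cA_j$, $j\ge0$.
\end{lemma}
The second lemma treats all kernels at once on a fixed set of frequencies.
\begin{lemma}\label{lem:contr}
Let $\phi$ be a complex function on the closed unit disc with $\phi(0)=0$ and Lipschitz constant
$\ell$. For $A\subset\Omega$ put $X(A,\phi)=\sup_{\|K\|_1\le1}\|Z[1_A\,\phi(K^\wedge)]\|_q$. Then
\[
\rE X(A,\phi)\le C(d)\,\ell\,\omega_q\sqrt{\#A},
\]
where $\omega_q=\sqrt q$ for $2<q<\infty$ and $\omega_\infty=\sqrt{\ln n}$.
\end{lemma}

\paragraph*{Proof of Theorem~\ref{th:basic}.}
Put $\tau=1/2-1/q$, take $b=b(\tau)$ from Lemma~\ref{lem:cover}, and set
$r=\lceil b/2\rceil+3$. Constants $C$ depend on $q,d,a,\gamma$ only.

1$^0$. Let $X_\sigma=\sup_{K\in\cB(\sigma)}\|Z[(K^\wedge)^r]\|_q$. We first prove that
\begin{equation}\label{shell}
\rE X_\sigma\le C\big(\sigma+\sigma^{2\tau}\sqrt{\ln n}\,\big),\qquad\sigma\ge1 .
\end{equation}
Let $\rho_i=2^{-i}$ and $\chi_i(z)=\min\{1,(|z|/\rho_i-1)_+\}$. For $i\ge1$ put
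$\phi_i(z)=z^r[\chi_i(z)-\chi_{i-1}(z)]$. On the unit disc $z^r=\sum_{i\ge1}\phi_i(z)$. The
function $\phi_i$ vanishes unless $\rho_i\le|z|\le4\rho_i$, and its Lipschitz constant is at
most $C\rho_i^{r-1}$.

Let $\cA_{ij}$, $j\ge0$, be the families of Lemma~\ref{lem:cover} for $\rho=\rho_i$. The vector
$\phi_i(K^\wedge)$ is supported on $S_{\rho_i}(K)$, which is covered by disjoint members of these
families. Therefore
\[
X_\sigma\le\sum_{i\ge1}\sum_{j\ge0}\ \max_{A\in\cA_{ij}}X(A,\phi_i).
\]
By (\ref{dual}) and (\ref{weak}), $X(A,\phi_i)$ is the supremum of a centered Gaussian process
with standard deviations at most $C\rho_i^{r-1}(\#A)^\tau$. Lemma~\ref{lem:contr} and
(\ref{conc}) give
\begin{equation}\label{series}
\rE X_\sigma\le C\sum_{i\ge1}\sum_{j\ge0}\rho_i^{r-1}
\Big[\omega_q\,\sigma\rho_i^{-1}2^{-j/2}
+\big(\sigma^2\rho_i^{-2}2^{-j}\big)^{\tau}\big(\rho_i^{-b}2^{\tau j}\ln n\big)^{1/2}\Big].
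\end{equation}
In the second term the dependence on $j$ is $2^{-\tau j/2}$, and the total exponent of $\rho_i$
is $r-1-2\tau-b/2\ge1$. So both series converge. This proves (\ref{shell}); note that for
$q=\infty$ we have $\omega_q\sigma=\sigma^{2\tau}\sqrt{\ln n}$.

2$^0$. Take $N=\lceil\e^{-2a/\gamma}\rceil$, so that $\ln n\le C\lambda$. By (\ref{weak}), the
process defining $X_\sigma$ has standard deviations at most $\sigma^{2\tau}\le\sigma$. Let
$\Sigma$ be the set of powers of two in $[1,2\sqrt{2d}\,\e^{-a}]$, and put
\[
\zeta_1=\sum_{\sigma\in\Sigma}\big[X_\sigma-\rE X_\sigma-\sigma^{2\tau}\sqrt{2a\lambda}\,\big]_+ .
\]
By (\ref{conc}), $\rE\zeta_1\le2\e^a\sum_{\sigma\in\Sigma}\sigma\le C$. For $K\in\cK$,
(\ref{sigma}) provides $\sigma\in\Sigma$ with $\sigma_K\le\sigma<2\sigma_K$, and then
$K/M\in\cB(\sigma)$. Hence
\begin{equation}\label{low}
\|Z[(K^\wedge)^r]\|_q\le M^r\big[C(\sigma_K+\sigma_K^{2\tau}\sqrt\lambda\,)+\zeta_1\big],\qquad K\in\cK .
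\end{equation}

3$^0$. It remains to treat the frequencies outside $\Omega$. Let $R\ge1$, and apply (R) with a
shift $u$ of length $1/(4R)$ along the $j$th axis. For $R<|k_j|\le2R$ we have
$|e_k(u)-1|^2\ge2$. Parseval's identity and summation over $j$ give
\[
\sum_{R<|k|_\infty\le2R}|K^\wedge(k)|^2\le d\,\e^{-2a}R^{-2\gamma}.
\]
Since $|K^\wedge|\le M$, it follows that for all $K\in\cK$
\[
\sum_{k\notin\Omega}|K^\wedge(k)|^r|\xi_k|\le M^r\zeta_2,\qquad
\zeta_2:=d\,\e^{-2a}\sum_{m\ge0}(2^mN)^{-2\gamma}\max_{|k|_\infty\le2^{m+1}N}|\xi_k| .
\]
We have $\rE\max_{|k|_\infty\le2R}|\xi_k|\le C\sqrt{\ln(3R)}\le CR^\gamma$, so
$\rE\zeta_2\le C\e^{-2a}N^{-\gamma}\le C$. Almost surely,
$K^{*r}*W=\sum_{k\in\rZ^d}K^\wedge(k)^r\xi_ke_k$ for all $K\in\cK_0$. Together with (\ref{low})
this gives $\zeta\le M^r(\zeta_1+\zeta_2)$ once $C_*$ is large enough, and the theorem
follows.\epr

\paragraph*{Proof of Theorem~\ref{th:key}.}
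1$^0$. Fix $K\in\cK_0$. For every $H\in\cK_0$,
\[
\hat G_{K,H}-\hat G_H=H^{*r}*(K^{*r}*F-F)+\e\,(K^{*r}-\delta_0)*H^{*r}*W .
\]
By Lemma~\ref{lem:bias}, the $\rL_p(\cD_0)$--norm of the first term is at most
$rM^{2r-1}\|B_K\|_{p,\cD'}$. Since $p\le q$, the norm of the second is at most
$2M^r\e[U(H)+\zeta]$. Thus
\begin{equation}\label{Bhat}
\hat B(K)\le rM^{2r-1}\|B_K\|_{p,\cD'}+2M^r\e\zeta .
\end{equation}
In the same way,
\begin{equation}\label{GK}
\|\hat G_K-F\|_{p,\cD_0}\le rM^{r-1}\|B_K\|_{p,\cD'}+\e U(K)+\e\zeta .
\end{equation}

2$^0$. The symmetry $\hat G_{K,\hat K}=\hat G_{\hat K,K}$, the definition of $\hat B$ and
(\ref{rule}) yield
\begin{align*}
\|\hat G_{\hat K}-\hat G_K\|_{p,\cD_0}
&\le\|\hat G_{K,\hat K}-\hat G_{\hat K}\|_{p,\cD_0}+\|\hat G_{\hat K,K}-\hat G_K\|_{p,\cD_0}\\
&\le\hat B(K)+\pen(\hat K)+\hat B(\hat K)+\pen(K)\le2[\hat B(K)+\pen(K)]+\e .
\end{align*}
Add (\ref{GK}), insert (\ref{Bhat}) and take expectations. Theorem~\ref{th:basic} and
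$\sigma_K\ge1$ give (\ref{key}) with $\cK_0$ in place of $\cK$. The expression in braces is
continuous in $K\in\rL_2$, because $\|B_K-B_H\|_p\le\|K-H\|_1\|F\|_p$. So the two infima
coincide.\epr

\paragraph*{Proof of Theorem~\ref{th:oracle}.}
As in Lemma~2 of GL, the risk of a linear estimator dominates both of its components. Indeed,
Jensen's inequality and the symmetry of $W$ give
\begin{equation}\label{linear}
\cR'_p[\hat F_K;F]\ge\max\big\{\|B_K\|_{p,\cD'},\ \e\,\rE\|K*W\|_{p,\cD_0}\big\}.
\end{equation}

1$^0$. Jensen's inequality also gives
$\rE\|K*W\|_{p,\cD_0}\ge\sqrt{2/\pi}\,\sigma_K\mes(\cD_0)^{1/p}$. By Young's inequality,
\begin{equation}\label{young}
\sigma_K^{1-2/q}\sqrt\lambda\le\sigma_K+\lambda^{q/4},\qquad 2<q<\infty .
\end{equation}
Now (i) follows from (\ref{key}) and (\ref{linear}).

2$^0$. Let $p=q=\infty$ and $\sigma_0=\max\{\e^{-\kappa/2},2M^2/\mes(\cD_0)\}$. If
$\sigma_K<\sigma_0$, then $\e\sqrt\lambda\,\sigma_K\le CM^2\e^{1-\kappa}$.

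Suppose that $\sigma_K\ge\sigma_0$. The covariance function of $K*W$ has $\rL_1$--norm at most
$M^2$, so it exceeds $\sigma_K^2/2$ on a set of measure at most $2M^2/\sigma_K^2$. We can
therefore choose successively at least $\sigma_K^2\mes(\cD_0)/(2M^2)\ge\e^{-\kappa/2}$ points of
$\cD_0$ with pairwise covariances at most $\sigma_K^2/2$. Sudakov's inequality states that $m$
centered jointly Gaussian variables at mutual $\rL_2$--distances at least $\sigma$ have expected
maximum at least $c\sigma\sqrt{\ln m}$. Hence
$\rE\|K*W\|_{\infty,\cD_0}\ge c\sigma_K\sqrt{\kappa\lambda/2}$. In both cases (\ref{key}) and
(\ref{linear}) give (ii).\epr

\paragraph*{Proof of Theorem~\ref{th:adapt}.}
For small $\e$ the number $h=(\e_p/L)^{2/(2\beta+1)}$ lies in $(0,1]$. Insert $K_h$ into
(\ref{key}), and use Lemma~\ref{lem:kernel} and, for $p<\infty$, (\ref{young}). Uniformly over
$F\in\rF_p(\beta,L)$,
\[
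\cR_p[\hat F_*;F]\le C\big(Lh^\beta+\e_ph^{-1/2}\big)+o(\varphi_\e(\beta))
=\big(2CL^{1/(2\beta+1)}+o(1)\big)\varphi_\e(\beta).
\]
\epr

\section*{Appendix}
We need two results from additive combinatorics. The additive energy of a finite set
$A\subset\rZ^d$ is $E(A)=\|1_A*1_A\|_{\ell_2}^2\le(\#A)^3$. A \emph{progression} of rank $k$ and
volume $L_1\cdots L_k$ is the image of the box $\prod_{i=1}^k\{0,\dots,L_i-1\}$ under an affine
map $\rZ^k\to\rZ^d$.
\begin{lemma}\label{lem:quoted}
There is an absolute constant $c_0$ such that the following holds for all finite nonempty
$A\subset\rZ^d$ and all $R\ge2$.
\begin{itemize}
\item[(i)] If $E(A)\ge(\#A)^3/R$, then some $A'\subset A$ satisfies $\#A'\ge R^{-c_0}\#A$ and
$\#(A'+A')\le R^{c_0}\#A'$.
\item[(ii)] If $\#(A+A)\le R\,\#A$, then $A$ lies in a progression of rank at most $R^{c_0}$ and
volume at most $\exp(R^{c_0})\#A$.
\end{itemize}
\end{lemma}
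Part (i) is the Balog--Szemer\'edi--Gowers theorem (Gowers, 1998; Tao and Vu, 2006,
Section~2.5). Part (ii) is Freiman's theorem with the bounds of Chang (2002). For torsion--free
groups see Tao and Vu (2006, Chapter~5) or Green and Ruzsa (2007).

The next lemma places most of $S_\rho(K)$ in a set that may be large but has a short
description. It is essential that the exponent $\tau$ can be taken arbitrarily small.
\begin{lemma}\label{lem:container}
For $\tau\in(0,1]$ there is $b_0=b_0(\tau)>0$ with the following property. Let $N\ge1$,
$\sigma\ge1$, $\rho\in(0,1/2]$, $\delta\in(0,1]$, and put $s=\sigma^2\rho^{-2}$,
$t=\delta^{-\tau}\rho^{-b_0}$. Then there is a family $\cC$ of subsets of $\Omega$ such that
\[
\#\Lambda\le e^ts\quad(\Lambda\in\cC),\qquad \ln\#\cC\le t\ln n,
\]
and for every $K\in\cB(\sigma)$ some $\Lambda\in\cC$ satisfies
$\#(S_\rho(K)\setminus\Lambda)\le\delta s$.
\end{lemma}
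\pr If $s\ge n$, take $\cC=\{\Omega\}$. Assume that $s<n$. Let $h\ge1$ be an integer, to be
chosen at the end, and put
\[
R=\delta^{-1/h}\rho^{-2^{h+1}}\ge16 .
\]
The constants $c_1,c_2,c_3\ge1$ below are absolute. In particular they do not depend on $h$.

1$^0$. Let $K\in\cB(\sigma)$, and let $\Gamma\subset S_\rho(K)$ satisfy $\#\Gamma>\delta s$. Let
$\mu$ be the uniform probability on $\Gamma$ and $T_m=\|\mu^{*m}\|_{\ell_2}^{-2}$, so that
$T_1=\#\Gamma$. Choose $\alpha_k$ of modulus one with $\alpha_kK^\wedge(k)=|K^\wedge(k)|$, and put
$f=\sum_k\mu(k)\alpha_ke_{-k}$. By H\"older's inequality and $\|K\|_1\le1$,
\[
\rho^m\le\Big(\int|K||f|\Big)^m\le\int|K||f|^m\le\sigma\|f^m\|_2\le\sigma\|\mu^{*m}\|_{\ell_2}.
\]
Thus $T_m\le\sigma^2\rho^{-2m}$, and $T_{2^h}/T_1\le\delta^{-1}\rho^{-2^{h+1}}\le R^h$.
Consequently $T_{2m}\le RT_m$ for some $m\in\{1,2,4,\dots,2^{h-1}\}$. For this $m$ put
$\nu=\mu^{*m}$ and $T=T_m$. Then
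\begin{equation}\label{flat}
\|\nu\|_{\ell_2}^2=1/T,\qquad\|\nu*\nu\|_{\ell_2}^2\ge1/(RT),\qquad T\le Rs .
\end{equation}

2$^0$. Write $\nu=\nu_-+\nu_0+\nu_+$, where $\nu_-$ and $\nu_+$ are the restrictions of $\nu$ to
$\{\nu<1/(64RT)\}$ and $\{\nu>8\sqrt R/T\}$. Then $\|\nu_-\|_{\ell_2}^2\le1/(64RT)$ and
$\|\nu_+\|_{\ell_1}\le1/(8\sqrt R)$. By Young's convolution inequality,
$\|\nu_\pm*\nu\|_{\ell_2}\le1/(8\sqrt{RT})$. Since
$\nu*\nu\le\nu_0*\nu_0+2(\nu_-+\nu_+)*\nu$ pointwise, (\ref{flat}) gives
$\|\nu_0*\nu_0\|_{\ell_2}^2\ge1/(4RT)$. The support $A$ of $\nu_0$ therefore satisfies
\[
\#A\le64RT,\qquad E(A)\ge\Big(\frac{T}{8\sqrt R}\Big)^4\frac1{4RT}=\frac{T^3}{2^{14}R^3}.
\]
It follows that $\#A\ge T/(32R)$ and $E(A)\ge R^{-14}(\#A)^3$.

Apply Lemma~\ref{lem:quoted}(i) to $A$, and then (ii) to the resulting subset. Since
$\nu\ge1/(64RT)$ on $A$ and $\#A\le64R^2s$, we obtain a progression $P$ with
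$\nu(P)\ge R^{-c_1}$ and
\begin{equation}\label{adm}
\text{rank}\le k:=\lfloor R^{c_1}\rfloor,\qquad\text{volume}\le V:=\exp(R^{c_1})\,s .
\end{equation}
The measure $\nu$ is an average of translates of $\mu$. Hence some translate of $P$ contains at
least $R^{-c_1}\#\Gamma$ points of $\Gamma$.

3$^0$. Call a nonempty set $P\cap\Omega$ a \emph{trace} if $P$ is a progression satisfying
(\ref{adm}). We count the traces. Write $P=\psi(I)$, where $I\subset\rZ^k$ is a box (add sides
of length one if necessary) and $\psi:\rR^k\to\rR^d$ is affine. Choose points $y_0,\dots,y_k$ of
$I\cap\psi^{-1}(\Omega)$, with repetitions allowed, whose affine hull $\Pi$ contains
$I\cap\psi^{-1}(\Omega)$. Then $P\cap\Omega=\psi(I\cap\Pi)\cap\Omega$, and the restriction of
$\psi$ to $\Pi$ is determined by the values $\psi(y_i)\in\Omega$.

There are at most $V^k$ choices of $I$, at most $V^{k+1}$ choices of the points, and at most
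$n^{k+1}$ choices of their images. Since $s<n$, the logarithm of the number of traces is at most
$R^{c_2}\ln n$.

4$^0$. Start from $\Gamma=S_\rho(K)$, which has at most $s$ points. As long as
$\#\Gamma>\delta s$, steps 1$^0$ and 2$^0$ provide a trace containing a fraction at least
$R^{-c_1}$ of $\Gamma$; remove it from $\Gamma$. Since $\ln(1/\delta)\le h\delta^{-1/h}\le R$, the
process stops after at most $1+R^{c_1}\ln(1/\delta)\le R^{c_1+2}$ steps.

Let $\cC$ consist of all unions of at most $R^{c_1+2}$ traces, including the empty union. Its
members have at most $\exp(R^{c_3})s$ points, and $\ln\#\cC\le R^{c_3}\ln n$. Finally take
$h=\lceil c_3/\tau\rceil$ and $b_0=c_32^{h+1}$, so that $R^{c_3}\le t$.\epr

\paragraph*{Proof of Lemma~\ref{lem:cover}.}
1$^0$. Let $K\in\cB(\sigma)$, $\Lambda\subset\Omega$, $\eta\in(0,1)$ and $m\ge1$. We claim that
there is a function
\begin{equation}\label{sample}
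u(k)=\frac1m\sum_{i=1}^m\alpha_i\,e_{-k}(x_i),\qquad\alpha_i\in\{-1,0,1\},
\end{equation}
with all $x_i$ in the grid of mesh $1/\lceil4\pi dN/\eta\rceil$ on $\rT^d$, such that
\begin{equation}\label{bad}
\#\{k\in\Lambda:\ |u(k)-K^\wedge(k)|>\eta\}\le4e^{-m\eta^2/16}\,\#\Lambda .
\end{equation}
We may assume that $K\ne0$. Draw the pairs $(x_i,\alpha_i)$ independently. Let $x_i$ have density
$|K|/\|K\|_1$. Let $\alpha_i={\rm sign}\,K(x_i)$ with probability $\|K\|_1$, and $\alpha_i=0$
otherwise. Then $\rE u(k)=K^\wedge(k)$. Hoeffding's inequality, applied to the real and imaginary
parts, gives $\rP\{|u(k)-K^\wedge(k)|>\eta/2\}\le4e^{-m\eta^2/16}$. So some realization satisfies
(\ref{bad}) with $\eta/2$ in place of $\eta$ on the left. Moving the $x_i$ to the grid changes
$u$ by at most $\eta/2$ on $\Omega$, which proves the claim. The logarithm of the number of
functions (\ref{sample}) is at most $C(d)\,m\ln(n/\eta)$.

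2$^0$. Put $s=4\sigma^2\rho^{-2}$ and
\[
\theta_j=\rho\,\frac{j+1}{j+2},\qquad\eta_j=\frac{\theta_{j+1}-\theta_j}2=\frac{\rho}{2(j+2)(j+3)},\qquad j\ge0 .
\]
The thresholds $\theta_j$ increase from $\rho/2$ to $\rho$. Let $\cC_j$ be the family of
Lemma~\ref{lem:container} with $(\tau/2,\rho/2,2^{-j})$ in place of $(\tau,\rho,\delta)$. The
corresponding value of $t$ is $t_j=2^{\tau j/2}(\rho/2)^{-b_0}$, where $b_0=b_0(\tau/2)$.

Given $K\in\cB(\sigma)$, choose $\Lambda_j\in\cC_j$ that misses at most $s2^{-j}$ points of
$S_{\rho/2}(K)$. Apply step 1$^0$ to $\Lambda_j$, $\eta_j$ and
$m_j=\lceil16\eta_j^{-2}(t_j+j+2)\rceil$. The resulting function $u_j$ is within $\eta_j$ of
$K^\wedge$ at all but at most $s2^{-j}$ points of $\Lambda_j$. Hence the set
$\Gamma_j=\{k\in\Lambda_j:|u_j(k)|\ge\theta_j+\eta_j\}$ satisfies
\begin{equation}\label{sandwich}
\#\big(\Gamma_j\setminus S_{\theta_j}(K)\big)\le s2^{-j},\qquad
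\#\big(S_{\theta_{j+1}}(K)\setminus\Gamma_j\big)\le2s2^{-j}.
\end{equation}

3$^0$. Let $A_j=\Gamma_j\setminus\bigcup_{i<j}\Gamma_i$. These sets are disjoint. They cover
$S_\rho(K)$, because (\ref{sandwich}) gives $S_\rho(K)\subset\Gamma_j$ as soon as $2s2^{-j}<1$.
Moreover $\#A_0\le2s$, and for $j\ge1$
\[
\#A_j\le\#\big(\Gamma_j\setminus S_{\theta_j}(K)\big)+\#\big(S_{\theta_j}(K)\setminus\Gamma_{j-1}\big)\le5s2^{-j}.
\]
Let $\cA_j$ be the family of the sets $A_j$ obtained as $K$ ranges over $\cB(\sigma)$. The set
$A_j$ is determined by $(\Lambda_i,u_i)_{i\le j}$. Therefore
\[
\ln\#\cA_j\le\sum_{i\le j}\big[t_i\ln n+Cm_i\ln(n/\eta_i)\big]
\le C\rho^{-3}\ln n\sum_{i\le j}(i+1)^7t_i\le C\rho^{-b_0-3}2^{\tau j}\ln n .
\]
The lemma holds with $b=b_0+3$.\epr

\paragraph*{Proof of Lemma~\ref{lem:contr}.}
Let $u$ range over the vectors $(K^\wedge(k))_{k\in\Omega}$ with $\|K\|_1\le1$, and let $v$ range
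over $\cV$. The coordinatewise product $uv$ belongs to $\cV$: if $v$ corresponds to $g$, then $uv$
corresponds to $K(-\cdot)*g$. By (\ref{dual}), $X(A,\phi)$ is the supremum of
$X_{u,v}=\re\sum_{k\in A}\phi(u_k)v_k\xi_k$.

For two pairs $(u,v)$ and $(u',v')$ we have $|u'_k|\le1$ and $|\phi(u_k')|\le\ell$. Thus
\begin{align*}
|\phi(u_k)v_k-\phi(u'_k)v'_k|&\le\ell\,|(u_k-u_k')v_k|+\ell\,|v_k-v_k'|\\
&\le\ell\,|u_kv_k-u'_kv'_k|+2\ell\,|v_k-v'_k| .
\end{align*}
Let $\xi'_k,\xi''_k$ be complex variables whose real and imaginary parts are all independent and
standard normal, and put
\[
X'_{u,v}=\ell\,\re\sum_{k\in A}\big(\sqrt2\,u_kv_k\xi'_k+\sqrt8\,v_k\xi''_k\big).
\]
The preceding inequality and the orthonormality of the $\xi_k$ show that
$\rE(X_{u,v}-X_{u',v'})^2\le\rE(X'_{u,v}-X'_{u',v'})^2$. By the Sudakov--Fernique comparison
theorem, and because $uv\in\cV$,
\[
\rE X(A,\phi)\le\rE\sup_{u,v}X'_{u,v}\le5\ell\,\rE\|f\|_q,\qquad f=\sum_{k\in A}\xi'_ke_k .
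\]
For finite $q$, Fubini's theorem and the Gaussian moment bound give
$\rE\|f\|_q\le C\sqrt{q\,\#A}$. For $q=\infty$, note that $f^m$ has at most $m^dn$ nonzero Fourier
coefficients. Hence $\|f\|_\infty\le(m^dn)^{1/(2m)}\|f\|_{2m}$, and we take
$m=\lceil\ln n\rceil$.\epr

\paragraph*{Proof of Remark~\ref{rem:three}.}
Use (\ref{bad}) with $\Lambda=\Omega$, $\eta=\rho/4$ and $m=\lceil16\eta^{-2}\ln(8n)\rceil$. There
are then no exceptional frequencies, and $\{k\in\Omega:|u(k)|\ge3\rho/4\}$ lies between
$S_\rho(K)$ and $S_{\rho/2}(K)$. So $S_\rho(K)$ is covered by one set of size at most
$4\sigma^2\rho^{-2}$, taken from a family of log--cardinality at most $C\rho^{-2}\ln^2(n/\rho)$.
For $r=3$ and $q<\infty$ the series (\ref{series}) is replaced by
\[
C\sum_{i\ge1}\big[\rho_i\sigma+\rho_i^{2/q}\sigma^{1-2/q}\ln(n/\rho_i)\big]\le C\big(\sigma+\sigma^{1-2/q}\ln n\big).
\]
The other steps are unchanged, with $\sigma^{1-2/q}\lambda\le\sigma+\lambda^{q/2}$ in place of
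(\ref{young}).\epr

\paragraph*{Proof of Proposition~\ref{prop:lower}.}
A trigonometric polynomial $K(x_1)$ of degree at most $n_0\ge1$ satisfies
\begin{equation}\label{bern}
\|K(\cdot+u)-K\|_2\le\sigma_K\min\{2,2\pi n_0|u|\}\le2\pi n_0\sigma_K|u|^\gamma .
\end{equation}

1$^0$. Let ${\cal P}$ be the set of primes in $(\e^{-a/4},\e^{-a/2}]$. For small $\e$ we have
$\#{\cal P}\ge\e^{-a/4}$. Let $V_s$ be the de la Vall\'ee Poussin kernel. Its $\rL_1$--norm is at
most 3, and its Fourier coefficients lie in $[0,1]$, equal 1 for $|j|\le s$, and vanish for
$|j|\ge2s$. For $m\in{\cal P}$ put
\[
F_m(x)=\alpha\sum_{j=1}^s\cos(2\pi jmx_1),\qquad K_m(x)=V_s(mx_1),\qquad\alpha^2s=a\e^2\lambda/4 .
\]
Then $K_m*F_m=F_m$ and $\sigma_{K_m}\le2\sqrt s$. By (\ref{bern}), $K_m\in\cK$ for small $\e$,
because $8\pi s^{3/2}m\le8\pi\e^{-7a/8}$.

If $m'\ne m$, then $m$ divides none of the numbers $jm'$, $1\le j\le s$. Hence $K_m*F_{m'}=0$.
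The cosine sum is at least $s/2$ on a set of measure $1/(3s)$, so
\[
3\|F_m-F_{m'}\|_p\ge\|K_m*(F_m-F_{m'})\|_p=\|F_m\|_p\ge\alpha s^{1-1/p}/6 .
\]
The Kullback--Leibler divergence of $\rP_{F_m}$ from $\rP_0$ equals
$\alpha^2s/(4\e^2)\le\frac14\ln\#{\cal P}$. By Fano's inequality, for small $\e$ every estimator of
$m$ errs with probability at least $1/2$ for some $m$. For the minimum distance rule based on
$\tilde F$ this gives $\max_m\cR_p[\tilde F;F_m]\ge\alpha s^{1-1/p}/72$, which is (i).

2$^0$. For the pair $(F,K)$ in (i) and $p<\infty$ we have $\cR_p[\hat F_K;F]\le C_p\e\sqrt s$. So
the supremum in (ii) is at least $\e\sqrt s\,(c\sqrt\lambda\,s^{-1/p}-\cL C_p)$. Take $s=1$ if
$p\le2$, and $s=\lfloor(c\sqrt\lambda/(2\cL C_p))^p\rfloor$ if $p>2$.

3$^0$. Let $s=\lfloor(M^2-1)/2\rfloor\ge M^2/4$ and $m=\lceil\e^{-a/2}\rceil$. Split
$\{1,\dots,sm\}$ into $s$ blocks of length $m$, and draw $k_i$ uniformly from the $i$th block,
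independently. Put
\[
F=\sqrt2\,\alpha\sum_{i=1}^s\cos(2\pi k_ix_1),\qquad K=1+2\sum_{i=1}^s\cos(2\pi k_ix_1),\qquad
\alpha^2=\e^2\ln(m/s).
\]
Then $\|K\|_1\le\sigma_K=\sqrt{2s+1}\le M$, and $K\in\cK$ for small $\e$ by (\ref{bern}). This
kernel reproduces both $F$ and the zero function.

Let $\bar\rP$ be the mixture of the laws $\rP_F$. Its density with respect to $\rP_0$ has second
moment $[1+(e^{\alpha^2/\e^2}-1)/m]^s\le e$. Consider the event
${\cal E}=\{\|\tilde F\|_\infty\ge\alpha s/\sqrt2\}$. By the Cauchy--Schwarz inequality, either
$\rP_0({\cal E})\ge1/(4e)$ or $\bar\rP({\cal E})\le1/2$. Since $\|F\|_\infty=\sqrt2\alpha s$, the
risk at zero or at one of the functions $F$ is at least
$\alpha s/(4e\sqrt2)\ge cM^2\e\sqrt\lambda$. As $\sigma_K\le M$, this proves (iii).\epr

\paragraph*{Proof of Lemma~\ref{lem:index}.}
Consider one component $f(E^Tx)$, with $m$ columns, and let $h\in(0,1]$. The map $E^T$ sends
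$Q_{w_0/2}$ into a cube of side $\sqrt d$ in $\rR^m$. Divide this cube into
$\lfloor h^{-1/m}\rfloor^m\le1/h$ equal cubes. The preimage in $Q_{w_0/2}$ of one of them has
measure at least $w_0^dh$. Subtracting one of its points from this preimage gives a set
$A\subset Q_{w_0}$ on which $|E^Tu|\le2d\,h^{1/m}$.

Differences of order $l$ annihilate polynomials of degree less than $\beta m\le l$. Thus, for
$u\in A$,
\[
\|\Delta_u^l[f(E^T\cdot)]\|_\infty\le2^lL\,(l|E^Tu|)^{\beta m}\le(4dl)^lLh^\beta .
\]
This is condition (i) of Definition~\ref{def:F}. Condition (ii) holds because each component is
H\"older continuous with constant $CL$ and exponent $\min\{\beta m,1\}\ge\beta/(2\beta+1)$.\epr

\paragraph*{Proof of Lemma~\ref{lem:kernel}.}
Each $G_i$ is supported in $Q_{lw_0}$ and satisfies
\[
\int G_i=1,\qquad\|G_i\|_1\le2^l-1,\qquad\|G_i\|_2\le2^l(w_0^dh)^{-1/2}.
\]
Hence $G$ is supported in $Q_{w/2}$, $\int G=1$ and $\|G\|_1\le M$. So $K_h$ satisfies (M) for
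small $\e$. The identity
\[
G=\sum_{i=1}^JG_i*(\delta_0-G_1)*\dots*(\delta_0-G_{i-1})
\]
gives $\sigma_{K_h}\le\|G\|_2\le JM(w_0^dh)^{-1/2}$. Condition (R) holds for small $\e$ because
$\|G_0(\cdot+u)-G_0\|_2^2\le2\sqrt d\,\e^{-3(d+1)}|u|$.

For the bias, write $B_{K_h}=(G*F-F)+G*(G_0*F-F)$. On $\cD'$ both terms involve only values of $F$
in $\cD$. The function $(\delta_0-G_i)*F_i$ is the average of $(-1)^l\Delta_u^lF_i$ over
$u\in A_i$. The factors $\delta_0-G_j$ commute and have total variation at most $2^l$. Therefore
$\|G*F-F\|_{p,\cD'}\le JMLh^\beta$. By Definition~\ref{def:F}(ii), the second term has norm at
most $ML(\sqrt d\,\e^3)^{\beta/(2\beta+1)}$.\epr

\section*{References}
\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}
\hspace*{-1.5em}Alon, N. and Pham, H.~T. (2025). Random Cayley graphs and random sumsets. arXiv:2509.02561.

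Baraud, Y. and Birg\'e, L. (2014). Estimating composite functions by model selection. {\em Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 50}, 285--314.

Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em Concentration Inequalities}. Oxford University Press.

Bourgain, J. and Gamburd, A. (2008). Uniform expansion bounds for Cayley graphs of $SL_2(\mathbb F_p)$. {\em Ann. of Math.} {\bf 167}, 625--642.

Chang, M.-C. (2002). A polynomial bound in Freiman's theorem. {\em Duke Math. J.} {\bf 113}, 399--419.

Croot, E. and Sisask, O. (2010). A probabilistic technique for finding almost-periods of convolutions. {\em Geom. Funct. Anal.} {\bf 20}, 1367--1396.

Dahia, G., Marciano, J.~P. and Souza, V. (2026). Dense sets without large sumsets. arXiv:2607.15269.

Dalelane, C. (2005). Exact oracle inequality for a sharp adaptive kernel density estimator. arXiv:math/0504382.

Goldenshluger, A. and Lepski, O. (2009). Structural adaptation via $\rL_p$-norm oracle inequalities. {\em Probab. Theory Related Fields} {\bf 143}, 41--71. arXiv:0704.2492 (whose numbering we follow).

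Goldenshluger, A. and Lepski, O. (2011a). Bandwidth selection in kernel density estimation: oracle inequalities and adaptive minimax optimality. {\em Ann. Statist.} {\bf 39}, 1608--1632.

Goldenshluger, A. and Lepski, O. (2011b). Uniform bounds for norms of sums of independent random functions. {\em Ann. Probab.} {\bf 39}, 2318--2384.

Goldenshluger, A. and Lepski, O. (2013). General selection rule from a family of linear estimators. {\em Theory Probab. Appl.} {\bf 57}, 209--226.

Gowers, W.~T. (1998). A new proof of Szemer\'edi's theorem for arithmetic progressions of length four. {\em Geom. Funct. Anal.} {\bf 8}, 529--551.

Green, B. (2005). Counting sets with small sumset, and the clique number of random Cayley graphs. {\em Combinatorica} {\bf 25}, 307--326.

Green, B. and Ruzsa, I.~Z. (2007). Freiman's theorem in an arbitrary abelian group. {\em J. London Math. Soc.} {\bf 75}, 163--175.

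Ibragimov, I.~A. and Hasminskii, R.~Z. (1981). {\em Statistical Estimation: Asymptotic Theory}. Springer.

Juditsky, A. and Nemirovski, A. (2009). Nonparametric denoising of signals with unknown local structure, I: oracle inequalities. {\em Appl. Comput. Harmon. Anal.} {\bf 27}, 157--179.

Kneip, A. (1994). Ordered linear smoothers. {\em Ann. Statist.} {\bf 22}, 835--866.

Lepski, O. (2015). Adaptive estimation over anisotropic functional classes via oracle approach. {\em Ann. Statist.} {\bf 43}, 1178--1242.

Lepski, O. (2016). Upper functions for $\rL_p$-norms of Gaussian random fields. {\em Bernoulli} {\bf 22}, 732--773.

Lepski, O. (2022). Theory of adaptive estimation. {\em Proc. Int. Cong. Math. 2022}, Vol.~7, 5478--5498.

Lepski, O. and Rebelles, G. (2020). Structural adaptation in the density model. arXiv:2002.10850.

Lepski, O. and Serdyukova, N. (2011). Adaptive estimation in the single-index model via oracle approach. arXiv:1111.3563.

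Ostrovskii, D. (2024). Near-optimal and tractable estimation under shift-invariance. arXiv:2411.03383.

Ostrovsky, D., Harchaoui, Z., Juditsky, A. and Nemirovski, A. (2016). Structure-blind signal recovery. arXiv:1607.05712.

Rudelson, M. and Vershynin, R. (2008). On sparse reconstruction from Fourier and Gaussian measurements. {\em Comm. Pure Appl. Math.} {\bf 61}, 1025--1045.

Shkredov, I.~D. (2008). On sets of large trigonometric sums. {\em Izv. Math.} {\bf 72}, 149--168.

Stone, C.~J. (1982). Optimal global rates of convergence for nonparametric regression. {\em Ann. Statist.} {\bf 10}, 1040--1053.

Stone, C.~J. (1985). Additive regression and other nonparametric models. {\em Ann. Statist.} {\bf 13}, 689--705.

Tao, T. and Vu, V. (2006). {\em Additive Combinatorics}. Cambridge University Press.
\par\endgroup
\end{document}
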